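# Factorisation of representation zeta functions: arbitrary extensions and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petschick and Piccolo proved that the representation zeta function of certain split extensions of a three-dimensional $p$-adic group $H$ by a lattice has $\zeta_H$ as a factor. We prove a factorisation for *every* profinite extension of $H$: the extension need not split, and the kernel need not be abelian, pro-$p$ or analytic. For every prime $p$ we determine exactly which infinite FAb compact $p$-adic analytic groups $H$ have this property. We also prove a version over finite extensions of $\mathbb Z_p$, compute the zeta function of $\mathrm{SL}_2^m(\mathcal O)\ltimes V$ for every sum $V$ of symmetric powers of positive degree less than $p$, and solve a problem of Petschick and Piccolo on subgroups of $\mathrm{SL}_3^m(\mathcal O)$.

## 1. Introduction

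For a profinite group $G$, let $\zeta_G(s)=\sum_{\chi\in\operatorname{Irr}(G)}\chi(1)^{-s}$, with abscissa of convergence $\alpha(G)$. Identities between Dirichlet series are meant coefficientwise, and coefficients may be infinite. The group $G$ is *FAb* if all its open subgroups have finite abelianisation.

Throughout, $K/\mathbb Q_p$ is a finite extension with valuation ring $\mathcal O$, uniformiser $\pi$ and residue field $\mathbb F_q$. A Lie lattice $\mathfrak g$ is *potent* if $\gamma_{p-1}(\mathfrak g)\subseteq p\mathfrak g$ for odd $p$, or $[\mathfrak g,\mathfrak g]\subseteq4\mathfrak g$ for $p=2$. Put
$$\xi_q(s)=\frac{1-q^{-2-s}}{1-q^{1-s}}.$$

### Previously known results

Avni, Klopsch, Onn and Voll [AKOV] showed that suitable principal congruence subgroups of $\mathrm{SL}_2(\mathcal O)$ and of quaternionic norm-one groups have zeta functions proportional to $\xi_q$.

The strongest factorisation theorem I know is due to Petschick and Piccolo [PP, Theorem 1.1]. Let $H$ be the group of a potent three-dimensional simple $\mathcal O$-Lie lattice. Take a faithful $\mathcal O$-representation of $H$ on $V=\mathcal O^n$, with image in a congruence subgroup deep enough to make $G=H\ltimes V$ potent. If $G$ is FAb, then
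$$\zeta_G(s)=\zeta_H(s)\,\zeta^G_H(s-1). \tag{1}$$
Here $\zeta_H^G$ counts the irreducible constituents of $\operatorname{Ind}_H^G1$, as in [KK].

Their proof uses $\zeta_S=[H:S]\zeta_H$ for subgroups $S$ attached to open potent $\mathcal O$-Lie sublattices [PP, Corollary 3.3]. They evaluate (1) for powers of $\mathcal O^2$ and of $\operatorname{Sym}^2\mathcal O^2$, and leave $\operatorname{Sym}^3\mathcal O^2$ and mixed sums open. They also ask for an open subgroup of $\mathrm{SL}_3^m(\mathcal O)$ that is not *thetyspectral*, meaning that its zeta function is not a constant multiple of that of the whole group [PP, Problem 3.5].

### New results

For a closed normal subgroup $N$ of $G$, define
$$Z_{G,N}(s)=\sum_{\theta\in\operatorname{Irr}(N)}\bigl(\theta(1)\,[G:G_\theta]\bigr)^{-s},$$
where $G_\theta$ is the inertia group. If $G=H\ltimes N$ with $N$ abelian, then $\operatorname{Ind}_H^G1$ has one constituent for each $H$-orbit in $\operatorname{Irr}(N)$, of degree the size of the orbit. In that case $Z_{G,N}(s)=\zeta^G_H(s-1)$.

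**Theorem A.** *Let $p$ be any prime and let $H$ be an infinite FAb compact $p$-adic analytic group. The following are equivalent.*

* **(a)** *$\zeta_G=\zeta_H\,Z_{G,N}$ for every profinite group $G$ and closed normal subgroup $N$ with $G/N\cong H$.*
* **(b)** *Formula (1) holds for every faithful continuous representation $H\to\mathrm{GL}_n(\mathbb Z_p)$ for which $H\ltimes\mathbb Z_p^n$ is FAb.*
* **(c)** *$\zeta_S=[H:S]\,\zeta_H$ for every open subgroup $S$.*
* **(d)** *$|S^{\rm ab}|=[H:S]\,|H^{\rm ab}|$ for every open subgroup $S$.*
* **(e)** *$H$ is torsion-free and of dimension $3$. In addition, every $g\in H$ satisfies $\operatorname{tr}\operatorname{Ad}g\equiv3\pmod 8$ if $p=2$, and $\operatorname{tr}\operatorname{Ad}g\not\equiv0\pmod 9$ if $p=3$.*

*When these hold, $\zeta_H=|H^{\rm ab}|\,\xi_p$.*

The trace conditions cannot be omitted (§5). The proof uses Poincaré duality in place of the orbit method, so it also applies to groups that are not potent. For example, it gives
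$$\zeta_{\mathrm{SL}_2^1(\mathbb Z_2)}(s)=2^7\,\frac{1-2^{-2-s}}{1-2^{1-s}}. \tag{2}$$
For this group [AKOV] records only a conjectural formula.

Theorem A shows that for $\mathcal O\ne\mathbb Z_p$ the extension must be restricted in some way. An $\mathcal O$-linear structure suffices.

**Theorem B.** *Let $\mathfrak g$ be a potent $\mathcal O$-Lie lattice with $K\otimes\mathfrak g$ perfect. Let $\mathfrak n$ be an ideal such that $\mathfrak h=\mathfrak g/\mathfrak n$ is free of rank $3$ over $\mathcal O$. Let $G$, $N$ and $H=G/N$ be the associated pro-$p$ groups. If $p$ is odd or $\mathfrak n$ is abelian, then $\zeta_G=\zeta_H\,Z_{G,N}$.*

The theorem of [PP] is the faithful, split, abelian case. In the remaining case, where $p=2$ and $\mathfrak n$ is non-abelian, we still obtain a factorisation, with the cofactor expressed in Lie terms; see (9).

**Theorem C.** *Let $p$ be odd and $\pi^m\in p\mathcal O$. Let $V=\bigoplus_{i=1}^r\operatorname{Sym}^{k_i}\mathcal O^2$ with $r\ge1$ and $1\le k_i<p$, let $n$ be its rank, and let $G=\mathrm{SL}_2^m(\mathcal O)\ltimes V$. For $j,v\geq 0$ put*
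$$\phi(j,v)=\sum_{k_i\ \rm even}j+\sum_{k_i\ \rm odd}\min\Bigl(j,\frac{k_i+1}2\,v\Bigr),\qquad \mu_j=q^{\phi(j,0)}+(1-q^{-2})\sum_{v\ge1}q^{\phi(j,v)-v}.$$
*Then $\zeta_G(s)=q^{m(n+3)}\,\xi_q(s)\,W_V(q^{-s})$, where*
$$W_V(t)=\frac{1-t}{1-q^nt^3}\Bigl(1+t+t^2+\sum_{j\ge1}(\mu_j-\mu_{j-1})(qt)^{2j}\Bigr). \tag{3}$$
*Moreover $\alpha(G)=n/3$, unless $(k_i)$ is $(1)$, $(1,1)$ or $(2)$.*

The three exceptions have abscissae $1$, $3/2$ and $3/2$ by [PP]. Since $\phi$ is piecewise linear, (3) is evaluated by summing geometric series. For $V=\operatorname{Sym}^k\mathcal O^2$ it gives
$$W_V(t)=\frac{(1-t^2)(1-q^3t^3)}{(1-q^3t^2)(1-q^{k+1}t^3)}\qquad(k\text{ even}),$$
$$W_V(t)=\frac{1-t}{1-q^{2\ell}t^3}\left(1+t+t^2+\frac{(q^2-1)t^2\sum_{i=0}^{\ell-1}(q^3t^2)^i}{1-q^{3\ell-1}t^{2\ell}}\right)\qquad(k=2\ell-1).$$

**Theorem D.** *Every compact $p$-adic analytic group whose Lie algebra is semisimple of dimension greater than $3$ has an open subgroup that is not thetyspectral.*

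The subgroups constructed in §8 solve [PP, Problem 3.5].

We use standard facts on uniform groups from [DDMS] and on Clifford theory from [Is].

## 2. Abelianisations of cyclic extensions

In §§2–5, $H$ is an infinite FAb compact $p$-adic analytic group. Its $\mathbb Q_p$-Lie algebra $L$ is non-zero and perfect. For open $S\le H$ put
$$w(S)=|S^{\rm ab}|/[H:S].$$
Condition (d) says that $w$ is constant.

Fix an $\operatorname{Ad}(H)$-stable full Lie lattice $\mathfrak u_0\subset L$. Put $\mathfrak u_n=p^n\mathfrak u_0$ and $\mathfrak d_n=[\mathfrak u_n,\mathfrak u_n]=p^{2n}\mathfrak d_0$. Both are full lattices. We only consider large $n$, so that $U_n=\exp\mathfrak u_n$ is a uniform open normal subgroup of $H$. For $g\in H$ let
$$\delta_n(g)=[(\operatorname{Ad}g-1)\mathfrak u_n+\mathfrak d_n:\mathfrak d_n].$$
For fixed $g$ and $n\to\infty$,
$$\delta_n(g)=p^{\,n\operatorname{rk}(\operatorname{Ad}g-1)+O(1)}. \tag{4}$$
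If $g$ has infinite order, then $[\langle g\rangle U_n:U_n]=p^{n+O(1)}$.

**Lemma 1.** *For all large $n$ and all $g\in H$, the group $T=\langle g\rangle U_n$ satisfies*
$$w(T)/w(U_n)=[T:U_n]^2/\delta_n(g).$$

*Proof.* Drop the index $n$. For large $n$ the lattice $\mathfrak d$ is uniform and $\frac12[\mathfrak u,\mathfrak d]\subseteq\mathfrak d$. The terms of degree at least $3$ in the Hausdorff and commutator series, evaluated on $\mathfrak u$, lie in $p^{3n-O(1)}\mathfrak u_0\subseteq p\mathfrak d$. Hence, for $x,y\in\mathfrak u$,
$$e^x\exp\mathfrak d=\exp(x+\mathfrak d),\qquad \log[e^x,e^y]\equiv[x,y]\pmod{p\mathfrak d}.$$
The commutators therefore lie in $\exp\mathfrak d$ and generate it modulo its Frattini subgroup. So $[U,U]=\exp\mathfrak d$, and $\exp$ induces an $H$-equivariant bijection of sets $\mathfrak u/\mathfrak d\to U^{\rm ab}$.

It follows that $g$ has $|U^{\rm ab}|/\delta(g)$ fixed points on $U^{\rm ab}$. This is also the order of the group of coinvariants $U/[U,T]$. As $T/U$ is cyclic, $[T,T]=[U,T]$. Thus $|T^{\rm ab}|=[T:U]\,|U^{\rm ab}|/\delta(g)$, which is the claim. ∎

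If $H$ is torsion-free then it is pro-$p$, since its Sylow subgroups for other primes are finite. If $\dim L=3$, then $L$ is simple and the bracket $\Lambda^2L\to L$ is an isomorphism, a fact also central to [PP]. In this case put
$$J(g)=p^3\,\bigl|\det(1+\operatorname{Ad}g+\dots+\operatorname{Ad}g^{p-1})\bigr|_p .$$

**Lemma 2.** *Suppose $H$ is torsion-free of dimension $3$. If $T=\langle g\rangle U_n$ and $[T:U_n]=p^k$, then*
$$w(T)/w(U_n)=\prod_{i=0}^{k-1}J(g^{p^i}).$$

*Proof.* Assume $k\ge1$ and drop the index $n$. Write $A=\operatorname{Ad}g$ and $g^{p^k}=e^z$ with $z\in\mathfrak u$. Then $Az=z$. Also $z\notin p\mathfrak u$, since otherwise $g^{p^{k-1}}e^{-z/p}$ would have order $p$.

Extend $z$ to a basis $z,x,y$ of $\mathfrak u$. Then $[z,x],[z,y],[x,y]$ is a basis of $\mathfrak d$. Use bars for reduction modulo $\mathbb Q_pz$. The map $\operatorname{ad}z$ induces an injection $\iota:\bar L\to L$ with $\iota^{-1}(\mathfrak d)=\bar{\mathfrak u}$.

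Put $\Sigma=1+A+\dots+A^{p^k-1}$ and $E=\sum_{i\ge0}(\operatorname{ad}z)^i/(i+1)!\in\mathrm{GL}(\mathfrak u)$. These operators commute, and
$$(A-1)\Sigma=(\operatorname{ad}z)E.$$
Hence $\ker\Sigma\subseteq\mathbb Q_pz$. Since $\Sigma z=p^kz$, the operator $\Sigma$ is invertible on $L$.

We get $(A-1)\mathfrak u=\iota(\bar\Sigma^{-1}\bar{\mathfrak u})$, and $\bar\Sigma^{-1}\bar{\mathfrak u}\supseteq\bar{\mathfrak u}$. Therefore
$$\delta(g)=[\bar\Sigma^{-1}\bar{\mathfrak u}:\bar{\mathfrak u}]=p^{-k}|\det\Sigma|_p^{-1}.$$
By Lemma 1, $w(T)/w(U)=p^{3k}|\det\Sigma|_p$. Finally, $\Sigma=\prod_{i<k}(1+A^{p^i}+\dots+A^{(p-1)p^i})$. ∎

**Lemma 3.** *Suppose $H$ is torsion-free of dimension $3$. Then $\det\operatorname{Ad}=1$, and (e) holds if and only if $J=1$ on $H$.*

*Proof.* Let $A=\operatorname{Ad}g$ and $\tau=\operatorname{tr}A$. From $\Lambda^2L\cong L$ we get $(\det A)^2=\det A$, so $\det A=1$. As $A$ preserves the Killing form, its eigenvalues are $1,\lambda,\lambda^{-1}$, with $\lambda$ of degree at most $2$ over $\mathbb Q_p$. Since $H$ is pro-$p$, we have $v_p(\lambda-1)>0$, and hence $v_p(\lambda-1)\ge\frac12$.

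* If $p\ge5$, expanding in powers of $\lambda-1$ gives $v_p(1+\lambda+\dots+\lambda^{p-1})=1$. The same holds for $\lambda^{-1}$, so $J(g)=1$.
* If $p=3$, the determinant defining $J(g)$ is $3\tau^2$, and $3\mid\tau$. So $J(g)=1$ exactly when $9\nmid\tau$.
* If $p=2$, the determinant is $2(\tau+1)$. So $J(g)=1$ exactly when $\tau\equiv3\pmod8$. ∎

Consider the following weak form of (d).

**(d′)** $w(T)=w(H)$ whenever $T$ is an open pro-$p$ subgroup, or $T$ contains some $U_n$ with prime index.

**Proposition 4.** *(d′) implies (e).*

*Proof.* Suppose $g$ has prime order $\ell$. Lemma 1 gives $\delta_n(g)=\ell^2$ for all large $n$. By (4), $\operatorname{Ad}g=1$. But then $\delta_n(g)=1$, a contradiction. So $H$ is torsion-free and pro-$p$, and $w$ is constant.

Now Lemma 1 and (4) give $\operatorname{rk}(\operatorname{Ad}g-1)=2$ for all $g\ne1$. Hence $\operatorname{rk}\operatorname{ad}x\le2$ for all $x\in L$. This is a polynomial condition, so it also holds in $L'=L\otimes\overline{\mathbb Q}_p$.

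Being non-zero and perfect, $L'$ contains an $\mathfrak{sl}_2$-triple $e,h,f$. As $\operatorname{ad}h$ has rank $2$, we have $L'=\mathfrak{sl}_2\oplus\mathfrak c$, where $\mathfrak c$ is the centraliser of the triple. For $c\in\mathfrak c$ the rank of $\operatorname{ad}(h+c)$ is $2+\operatorname{rk}\operatorname{ad}c$. So $\mathfrak c$ is abelian, and perfectness forces $\mathfrak c=0$. Thus $\dim H=3$.

For $g\neq1$, choose $n$ with $g\notin U_n$. Applying Lemma 2 to $g$ and to $g^p$ gives $J(g)=1$. Now use Lemma 3. ∎

## 3. Poincaré duality

Assume (e). By Lazard [La, V.2.5.8] and Serre [Se], a torsion-free compact $p$-adic analytic group of dimension $d$ is a Poincaré duality group of dimension $d$. It is orientable when $\det\operatorname{Ad}=1$.

Thus, for open $S\le H$ and finitely generated $\mathbb Z_p$-modules $M$ with continuous $S$-action, there are natural isomorphisms $H^i(S,M)\cong H_{3-i}(S,M)$ of finitely generated $\mathbb Z_p$-modules. In particular,
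$$H^2(S,\mathbb Z_p)\cong S^{\rm ab},\qquad H_2(S,\mathbb Z_p)\cong H^1(S,\mathbb Z_p)=\operatorname{Hom}(S,\mathbb Z_p)=0 .$$
Dualising gives $H^2(S,\mathbb Q_p/\mathbb Z_p)=0$. As $S$ is pro-$p$, this says, with discrete coefficients, that
$$H^2(S,\mathbb C^\times)=0\quad\text{for every open }S\le H. \tag{5}$$

**Proposition 5.** *(e) implies (d).*

The proof is an instance of the method of Brauer relations; compare its use for torsion homology of manifolds in [BP].

*Proof.* For a homomorphism $f$ with finite kernel and cokernel, put $z(f)=|\operatorname{coker}f|/|\ker f|$. This is multiplicative under composition.

Fix $U=U_n$, and let $M$ be a $\mathbb Z_p[H/U]$-lattice. Restriction to $U$ and corestriction show that $H^1(H,M)$ and $H^2(H,M)$ are finite. The natural map
$$\nu_M:H^0(H,M)=M^H\longrightarrow M_H\cong H^3(H,M)$$
has finite kernel and cokernel. Define
$$\chi(M)=\frac{|H^2(H,M)|}{|H^1(H,M)|\,z(\nu_M)}.$$
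This is multiplicative on direct sums. By Shapiro's lemma, $\chi(\mathbb Z_p[H/S])=w(S)$ for $S\ge U$.

We claim that $\chi(M)$ depends only on $M\otimes\mathbb Q_p$. Let $M'\subseteq M$ be a submodule of finite index, inducing maps $f_i$ on $H^i(H,-)$. Duality in odd dimension gives $\prod_i|H^i(H,\mathbb F_p)|^{(-1)^i}=1$. All composition factors of $M/M'$ are trivial, so the same holds with coefficients $M/M'$. The long exact sequence now gives
$$z(f_0)z(f_2)=z(f_1)z(f_3).$$
Together with $\nu_Mf_0=f_3\nu_{M'}$, this yields $\chi(M)=\chi(M')$ and proves the claim.

Let $S\ge U$. By Artin's induction theorem [Is, Theorem 5.21], there are integers $a>0$ and $a_T$ with
$$a\operatorname{Ind}_S^H1=\sum_T a_T\operatorname{Ind}_T^H1,$$
where each $T/U$ is cyclic. Comparing multiplicities of the trivial character gives $\sum a_T=a$. By the claim and Lemmas 2 and 3,
$$w(S)^a=\prod_Tw(T)^{a_T}=w(U)^a.$$
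Every open subgroup contains some $U_n$, so $w$ is constant. ∎

## 4. Character degrees and the factorisation

**Proposition 6.** *If (e) holds, then $\zeta_T=|T^{\rm ab}|\,\xi_p$ for every open $T\le H$. In particular (c) holds.*

*Proof.* We use only (d) and (5). Put $t=p^{-s}$. Fix $T$ and let $F$ be its Frattini subgroup. For $F\le S\le T$ put $j(S)=\dim_{\mathbb F_p}S/F$, and let
$$a_S(t)=\sum_{\theta\in\operatorname{Irr}(F),\ \theta\ S\text{-invariant}}\theta(1)^{-s}.$$

*Step 1: $j(T)\in\{2,3\}$.* By (5), inflation and restriction give an exact sequence
$$1\to\operatorname{Hom}(S/F,\mathbb C^\times)\to\operatorname{Hom}(S,\mathbb C^\times)\to\operatorname{Hom}(F,\mathbb C^\times)^S\to H^2(S/F,\mathbb C^\times)\to1. \tag{6}$$
The last group is the group of alternating forms on $\mathbb F_p^{\,j}$, where $j=j(S)$. Using (d), we get
$$a_S(0)=|F^{\rm ab}|\,p^{\binom j2-2j}.$$
For $j=2,3,4$ the exponent is $-3,-3,-2$. Since $a_S(0)$ cannot increase with $S$, we have $j(T)\le3$. Since $T$ is not procyclic, $j(T)\ge2$. Thus $a_T(0)=c$, where $c=p^{-3}|F^{\rm ab}|$.

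*Step 2: $a_T(t)=c$.* Let $\theta$ be $T$-invariant. By (6), we can cancel its extension obstruction by multiplying it by a $T$-invariant linear character. So we may assume that $\theta$ extends to $T$. A non-linear irreducible character of a pro-$p$ group is induced from a normal subgroup of index $p$, and is therefore reducible on $F$. Hence $\theta$ is linear.

*Step 3: a linear system.* For $F\le R\le S$, let $b_{R,S}$ be the sum of $\theta(1)^{-s}$ over those $\theta\in\operatorname{Irr}(F)$ whose inertia group in $S$ is $R$. The relations
$$a_R=\sum_{R\le R'\le S}b_{R',S}$$
express each $b_{R,S}$ as an integral linear combination of the $a_{R'}$. Note that $b_{S,S}=a_S$.

Multiplication by $S$-invariant linear characters permutes the characters counted by $b_{R,S}$ and preserves degrees. It translates their obstruction classes in $H^2(R/F,\mathbb C^\times)$. All translations occur, by (6) and because alternating forms extend from $R/F$ to $S/F$. So in each degree the obstruction classes are equidistributed.

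A class of rank $2r$ on $\mathbb F_p^{\,i}$ has $p^{i-2r}$ irreducible projective representations, all of degree $p^r$. Averaging $p^{i-2r}t^r$ over all classes gives, for $i=0,1,2,3$,
$$P_0=1,\qquad P_1=p,\qquad P_2=p+(1-p^{-1})t,\qquad P_3=1+(p-p^{-2})t.$$
Clifford theory now gives
$$\zeta_S=\sum_{F\le R\le S}(t/p)^{j(S)-j(R)}\,P_{j(R)}\,b_{R,S}. \tag{7}$$
Regard (7) as a $\mathbb Q[[t]]$-linear map $(a_S)_S\mapsto(\zeta_S)_S$. Modulo $t$ it is diagonal with non-zero entries $P_{j(S)}(0)$, so it is invertible.

*Step 4: a model solution.* Put $u=(1-pt)^{-1}$. For $j(S)=0,1,2,3$, define $a_S^*/c$ to be, respectively,
$$1+(p^3-1)u,\qquad 1+(p-1)u,\qquad 1,\qquad 1.$$
Substituting these into (7) and dividing by $c$ gives
$$\begin{aligned}
j(S)=0:&\quad 1+(p^3-1)u=p^3\xi_p,\\
j(S)=1:&\quad p\bigl(1+(p-1)u\bigr)+(t/p)(p^3-p)u=p^2\xi_p,\\
j(S)=2:&\quad P_2+(t/p)\,p\,(p^2-1)u+(t/p)^2(p^3-p^2)u=p\,\xi_p,\\
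j(S)=3:&\quad P_3+(t/p)^2\,p\,(p^3-1)u=\xi_p .
\end{aligned}$$
By (d), the map (7) therefore sends $(a^*_S)_S$ to $(|S^{\rm ab}|\xi_p)_S$.

*Step 5: induction.* Suppose that $\zeta_S\equiv|S^{\rm ab}|\xi_p\pmod{t^k}$ for all open $S\le H$. This is vacuous for $k=0$. By invertibility, $a_S\equiv a_S^*\pmod{t^k}$ for $F\le S\le T$. By Steps 1 and 2, $a_T=a_T^*$ exactly. In (7) for $S=T$, every term other than $P_{j(T)}a_T$ carries a factor $t$. Hence $\zeta_T\equiv|T^{\rm ab}|\xi_p\pmod{t^{k+1}}$. As $T$ was arbitrary, this completes the induction. ∎

**Proposition 7.** *(e) implies (a).*

*Proof.* Let $\theta\in\operatorname{Irr}(N)$. Choose an open normal subgroup $Q$ of $G$ with $Q\cap N\le\ker\theta$, and regard $\theta$ as a character of $NQ/Q$. Then $G_\theta\supseteq NQ$, so $S_\theta=G_\theta/N$ is open in $H$.

The obstruction to extending $\theta$ to $G_\theta/Q$ lies in $H^2(G_\theta/NQ,\mathbb C^\times)$, and shrinking $Q$ replaces it by its inflation. By (5) it vanishes for small $Q$. So $\theta$ extends to $G_\theta$.

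By the theorems of Gallagher and Clifford, the irreducible characters of $G$ over $\theta$ correspond bijectively to the characters $\psi\in\operatorname{Irr}(S_\theta)$, and have degrees $[G:G_\theta]\theta(1)\psi(1)$. Each irreducible character of $G$ lies over exactly one $G$-orbit. Using (c),
$$\zeta_G=\sum_{\theta}[G:G_\theta]^{-1-s}\,\theta(1)^{-s}\,\zeta_{S_\theta}=\zeta_H\,Z_{G,N}. \qquad∎$$

## 5. The converse

Call a discrete $H$-module $X$ *admissible* if $X\cong(\mathbb Q_p/\mathbb Z_p)^n$ as a group for some $n$, the action is faithful, and $X^T$ is finite for every open $T$. These are the Pontryagin duals of the lattices in (b). They are closed under direct sums and under quotients by finite submodules.

**Lemma 8.** *Let $M$ be a finite $p$-primary discrete $H$-module, and let $T_1,T_2$ be open subgroups. There are admissible modules $X$ and $X'$ such that*
$$|X'^{\,T}|/|X^T|=|H^1(T,M)|/|M^T|\qquad\text{for }T=T_1,T_2.$$

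*Proof.* By Ado's theorem, $L$ has a faithful finite-dimensional module $Y$. The semisimple quotient of $L$ has a finite-dimensional irreducible module $Y'$ with $\dim Y'>\dim Y$. Then $Y\otimes Y'$ has zero coinvariants, since $\operatorname{Hom}_L(Y',Y^*)=0$. It is also faithful: an element acting as zero on it acts on $Y$ as a scalar, and that scalar is zero because $L$ is perfect.

A small $U_n$ therefore acts faithfully on a lattice in $Y\otimes Y'$. In the Pontryagin dual $X_0$ of this lattice, every open subgroup of $U_n$ has finitely many fixed points.

Embed $M$ in some $X_0^r$ as an abelian group. Choose an open normal subgroup $R$ of $H$ inside $U_n\cap T_1\cap T_2$, so small that:

* $R$ acts trivially on $M$ and on its image in $X_0^r$;
* the restriction maps $H^1(T_i,M)\to H^1(R,M)$ vanish.

The second condition can be met because $H^1(T_i,M)$ is finite and each cocycle vanishes on an open subgroup.

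The module $X=\operatorname{Coind}_R^HX_0^r$ is admissible, and there are $H$-embeddings
$$M\hookrightarrow\operatorname{Coind}_R^HM\hookrightarrow X.$$
By Mackey decomposition and Shapiro's lemma, the first induces a sum of restriction maps to $R$ on $H^1(T_i,-)$. Hence $H^1(T_i,M)\to H^1(T_i,X)$ is zero. With $X'=X/M$ we get exact sequences
$$0\to M^{T_i}\to X^{T_i}\to X'^{\,T_i}\to H^1(T_i,M)\to0. \qquad∎$$

For open subgroups, write $T\sim T'$ if $|X^T|=|X^{T'}|$ for all admissible $X$.

**Lemma 9.** *If $T$ is as in (d′) and $T'\sim T$, then $[H:T']=[H:T]$ and $w(T')=w(T)$.*

*Proof.* Let $U$ be open and normal in $H$, and let $M$ be the permutation module $(\mathbb Z/p^a)[H/U]$. For large $a$, Shapiro's lemma gives
$$|H^1(T,M)|/|M^T|=(c_{T,U}/p^a)^{[H:TU]},$$
where $c_{T,U}$ is the order of the $p$-part of $(T\cap U)^{\rm ab}$. By Lemma 8 these numbers agree for $T$ and $T'$. Letting $a$ vary gives $[H:TU]=[H:T'U]$ and $c_{T,U}=c_{T',U}$.

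Consequently $T$ and $T'$ have the same index and contain the same open normal subgroups of $H$. Taking $U=H$ shows that the $p$-parts of their abelianisations have the same order.

Finally, $T/U_n$ is a $p$-group or has prime order $\ell\ne p$, for some $n$. The group $T'/U_n$ has the same order. So the prime-to-$p$ parts of the abelianisations both have order $1$, or both have order $\ell$. ∎

**Proposition 10.** *(b) implies (d′).*

*Proof.* Let $T_0$ be as in (d′), of index $k$. For open $S$, let $D(S)$ be the coefficient of $k^{-s}$ in
$$[H:S]^{-1-s}\bigl(\zeta_S-[H:S]\zeta_H\bigr).$$
Then $D(S)=0$ if $[H:S]>k$, and $D(S)=w(S)-w(H)$ if $[H:S]=k$.

Let $\mathcal P$ be the finite set of open subgroups of index at most $k$. By Möbius inversion there is a function $E$ on $\mathcal P$ with
$$D(S)=\sum_{T\in\mathcal P,\ T\le S}E(T)\qquad\text{for all open }S.$$
On subgroups of index $k$ we have $E=D$.

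Let $X$ be admissible, with dual lattice $V$. Every $\theta\in X=\operatorname{Irr}(V)$ extends to $H_\theta\ltimes V$, so
$$\zeta_{H\ltimes V}=\sum_{\theta\in X}[H:H_\theta]^{-1-s}\zeta_{H_\theta}.$$
Thus (b) gives
$$0=\sum_{\theta\in X}D(H_\theta)=\sum_{T\in\mathcal P}E(T)\,|X^T|.$$

Each function $X\mapsto|X^T|$ is a homomorphism to $\mathbb C^\times$ from the semigroup of admissible modules under direct sum. Distinct such homomorphisms are linearly independent, so $\sum_{T\sim T_0}E(T)=0$. By Lemma 9, every term of this sum equals $w(T_0)-w(H)$. Hence $w(T_0)=w(H)$. ∎

**Proof of Theorem A.** The implications (a)⇒(b) and (c)⇒(d)⇒(d′) are immediate. Propositions 10 and 4 give (b)⇒(d′)⇒(e). Propositions 6 and 7 give (e)⇒(c), (e)⇒(a) and the formula for $\zeta_H$. ∎

**The trace conditions are needed.** Let $p\in\{2,3\}$ and let $\gamma\in\mathrm{PGL}_2(\mathbb Z_p)$ have order $p$, so that $J(\gamma)=0$. Choose a small $x\ne0$ fixed by $\operatorname{Ad}\gamma$, and put $g=\gamma e^x$. Then $J(g)<1$ and $\overline{\langle g\rangle}\cong\mathbb Z_p$. The elements of order $p$ form a compact set disjoint from $\overline{\langle g\rangle}$. So for large $n$ the pro-$p$ group $\langle g\rangle U_n$ is torsion-free of dimension $3$, but fails (e).

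**Proof of (2).** We have $\mathrm{SL}_2^1(\mathbb Z_2)=\{\pm1\}\times\Gamma$, where $\Gamma$ consists of the elements whose diagonal entries are $1$ modulo $4$. The pro-$2$ group $\Gamma$ has no involution, so it is torsion-free. Its elements satisfy $\operatorname{tr}\operatorname{Ad}g=(\operatorname{tr}g)^2-1\equiv3\pmod8$, so (e) holds. The subgroup $\mathrm{SL}_2^2(\mathbb Z_2)$ has index $4$ in $\Gamma$ and zeta function $2^8\xi_2$ by [AKOV, Theorem 1.2]. By (c), $\zeta_\Gamma=2^6\xi_2$, and (2) follows. ∎

## 6. Proof of Theorem B

Using an additive character of $K$ of conductor $\mathcal O$, identify the Pontryagin dual of an $\mathcal O$-lattice $\mathfrak m$ with $\widehat{\mathfrak m}=\operatorname{Hom}_{\mathcal O}(\mathfrak m,K/\mathcal O)$. For an alternating $\mathcal O$-bilinear form $B$ on $\mathfrak m$ with values in $K/\mathcal O$, put $d(B)=[\mathfrak m:\operatorname{rad}B]^{1/2}$.

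The orbit method for potent lattices ([Ja], [Go]; see [AKOV, §2.1]) gives
$$\zeta_G(s)=\sum_{\omega\in\widehat{\mathfrak g}}d(B_\omega)^{-s-2},\qquad B_\omega(x,y)=\omega([x,y]).$$
On a lattice of rank $3$ there are $q^{3j}-q^{3j-3}$ alternating forms with annihilator $\pi^j\mathcal O$, for $j\ge1$, and each has $d(B)=q^j$. Summing over all alternating forms in rank $3$ therefore gives
$$\sum_Bd(B)^{-s-2}=\xi_q(s). \tag{8}$$

Fix $\nu\in\widehat{\mathfrak n}$ and put
$$\mathfrak g_\nu=\{x\in\mathfrak g:\nu([x,\mathfrak n])=0\},\qquad\mathfrak n_\nu=\mathfrak g_\nu\cap\mathfrak n,\qquad\mathfrak s=\mathfrak g_\nu/\mathfrak n_\nu .$$
Then $\mathfrak s$ is a sublattice of finite index in $\mathfrak h$. For each extension $\omega$ of $\nu$ to $\mathfrak g$, the form $B_\omega$ induces a form $\bar B_\omega$ on $\mathfrak s$.

Let $X$ be the image of $\mathfrak n$ in the finite non-degenerate module $W=\mathfrak g/\operatorname{rad}B_\omega$, and let $I=X\cap X^\perp$. Then $X^\perp=\mathfrak g_\nu/\operatorname{rad}B_\omega$, and its radical is $I$. Consequently
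$$|X/I|=[\mathfrak n:\mathfrak n_\nu],\qquad|X^\perp/I|=d(\bar B_\omega)^2,\qquad|I|=[W:X+X^\perp]=[\mathfrak h:\mathfrak s].$$
Since $|W|=|X|\,|X^\perp|$, we get
$$d(B_\omega)=[\mathfrak n:\mathfrak n_\nu]^{1/2}\,[\mathfrak h:\mathfrak s]\,d(\bar B_\omega).$$

The extensions of $\nu$ form a coset of $\widehat{\mathfrak h}$. Adding $\eta\in\widehat{\mathfrak h}$ to $\omega$ adds to $\bar B_\omega$ the pullback of $\eta$ under the bracket $\Lambda^2\mathfrak s\to\mathfrak h$. As $K\otimes\mathfrak h$ is perfect of dimension $3$, this bracket map is injective. Its cokernel has order $\kappa[\mathfrak h:\mathfrak s]^2$, where $\kappa=[\mathfrak h:[\mathfrak h,\mathfrak h]]$. By duality, every alternating form on $\mathfrak s$ occurs as $\bar B_\omega$ exactly $\kappa[\mathfrak h:\mathfrak s]^2$ times.

Sum over the extensions $\omega$ using (8), and then over $\nu$:
$$\zeta_G(s)=\kappa\,\xi_q(s)\sum_{\nu\in\widehat{\mathfrak n}}[\mathfrak n:\mathfrak n_\nu]^{-1-s/2}\,[\mathfrak g:\mathfrak n+\mathfrak g_\nu]^{-s}. \tag{9}$$
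The same formula for $\mathfrak h$ and the zero ideal shows that $\zeta_H=\kappa\xi_q$. So far $p$ and $\mathfrak n$ are arbitrary.

It remains to identify the sum in (9). By potency, $(e^{\operatorname{ad}x}-1)/\operatorname{ad}x$ is an automorphism of the modules $\mathfrak g$ and $\mathfrak n$ for every $x\in\mathfrak g$. Hence $\exp$ preserves normalised Haar measure, and the stabiliser of $\nu$ in $G$ is $\exp\mathfrak g_\nu$. Thus
$$|G\nu|=[\mathfrak g:\mathfrak g_\nu],\qquad|N\nu|=[\mathfrak n:\mathfrak n_\nu].$$
The lattice $\mathfrak n$ is potent because $\mathfrak g/\mathfrak n$ is torsion-free. For odd $p$, the orbit method [Go] matches the $N$-orbits $\Omega\subset\widehat{\mathfrak n}$ bijectively with $\operatorname{Irr}(N)$, through
$$\theta(e^y)=|\Omega|^{-1/2}\sum_{\nu\in\Omega}\nu(y),$$
where $\nu$ is viewed as a complex character. For abelian $\mathfrak n$ this holds trivially at every prime. The bijection is $G$-equivariant. So
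$$\theta(1)^2=|N\nu|=[\mathfrak n:\mathfrak n_\nu],\qquad [G:G_\theta]=|G\nu|/|N\nu|=[\mathfrak g:\mathfrak n+\mathfrak g_\nu],$$
and the sum in (9) is $Z_{G,N}(s)$. ∎

## 7. Proof of Theorem C

Let $\mathfrak l=\mathfrak{sl}_2(\mathcal O)$ and $t=q^{-s}$. For $\nu\in\widehat V$ put $\mathfrak l_\nu=\{x\in\mathfrak l:\nu(xV)=0\}$. Apply (9) to the potent lattice $\pi^m\mathfrak l\ltimes V$. Here $\kappa=q^{3m}$, and multiplication by $\pi^m$ on $\widehat V$ is surjective with kernel of order $q^{mn}$. Thus
$$\zeta_G=q^{m(n+3)}\xi_q\,W,\qquad W=\sum_{\nu\in\widehat V}[\mathfrak l:\mathfrak l_\nu]^{-s}.$$

We compute $W$ by counting sublattices of $\mathfrak l$. Let $\eta=\sum_\Lambda[\mathfrak l:\Lambda]^{-s}$, summed over all $\mathcal O$-submodules $\Lambda$ of finite index. Each $\mathfrak l_\nu$ is free of rank $3$, and the number of $\nu$ with $\Lambda\subseteq\mathfrak l_\nu$ is $[V:\Lambda V]$. Therefore
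$$\eta\,W=\sum_\Lambda[V:\Lambda V]\,[\mathfrak l:\Lambda]^{-s}=\frac1{1-q^nt^3}\sum_{\Lambda\not\subseteq\pi\mathfrak l}[V:\Lambda V]\,[\mathfrak l:\Lambda]^{-s}. \tag{10}$$

**Lemma 11.**

1. *If $x,y\in\mathfrak l$ are linearly independent modulo $\pi$, then $xV+yV=V$.*
2. *If $x\notin\pi\mathfrak l$ and $\det x$ has $\pi$-adic valuation $v\le\infty$, then $F_j(x):=[V:xV+\pi^jV]$ equals $q^{\phi(j,v)}$.*

*Proof.* We may take $V$ to be the module of binary forms of degree $k$ in $X,Y$, where $1\le k<p$.

(1) Work modulo $\pi$. The space $xV+yV$ contains $zV$ for every $z$ in the subalgebra generated by $x$ and $y$. This subalgebra is $\mathfrak{sl}_2(\mathbb F_q)$ or a Borel subalgebra. After conjugation it contains $e=X\partial_Y$ and $h=X\partial_X-Y\partial_Y$. The image of $e$ contains every monomial except $Y^k$, and $hY^k=-kY^k\ne0$. Now apply Nakayama's lemma.

(2) The eigenvalues of $x$ on $V$ are $(k-2i)\lambda$ for $0\le i\le k$, where $\lambda^2=-\det x$. If $x$ is semisimple modulo $\pi$, at most one of them vanishes modulo $\pi$. If $x$ is nilpotent modulo $\pi$, it acts on $V/\pi V$ with a single Jordan block, since $k<p$. In both cases $V/xV$ is cyclic, so it is isomorphic to $\mathcal O/\det(x|V)$. This determinant is $0$ for even $k$, and a unit times $(\det x)^{(k+1)/2}$ for odd $k$. ∎

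A lattice $\Lambda\not\subseteq\pi\mathfrak l$ has a basis $x,\pi^by,\pi^cz$, where $x,y,z$ is a basis of $\mathfrak l$ and $0\le b\le c$. By Lemma 11(1), $\Lambda V=xV+\pi^bV$. Hence
$$[V:\Lambda V]=1+\sum_{j=1}^b\bigl(F_j(x)-F_{j-1}(x)\bigr).$$

For $j\ge1$ and $x'\in\mathbb P^2(\mathcal O/\pi^j)$, put $\Lambda_{x',j}=\mathcal Ox'+\pi^j\mathfrak l$. It contains $\Lambda$ exactly when $j\le b$ and $x'$ is the class of $x$. It has index $q^{2j}$ in $\mathfrak l$, and its intersection with $\pi\mathfrak l$ has index $q^{2j+1}$. So the sublattices of $\Lambda_{x',j}$ not contained in $\pi\mathfrak l$ have generating function $\eta\,t^{2j}(1-t)$. All sublattices not contained in $\pi\mathfrak l$ have generating function $\eta\,(1-t^3)$. Substituting into (10) and cancelling $\eta$ gives
$$(1-q^nt^3)W=1-t^3+(1-t)\sum_{j\ge1}t^{2j}\sum_{x\in\mathbb P^2(\mathcal O/\pi^j)}\bigl(F_j(x)-F_{j-1}(x)\bigr).$$

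Give $\mathbb P^2(\mathcal O)$ the measure in which each class modulo $\pi^j$, $j\geq1$, has mass $q^{-2j}$. The conic $\det x=0$ is smooth modulo $\pi$ and has $q+1$ points over $\mathbb F_q$. So $\det x$ has valuation $0$ on a set of mass $1$, and valuation $v\ge1$ on a set of mass $(1-q^{-2})q^{-v}$. By Lemma 11(2), $\int F_j=\mu_j$. The inner sum above is therefore $q^{2j}(\mu_j-\mu_{j-1})$. This proves (3).

For $V=\operatorname{Sym}^k\mathcal O^2$ we have
$$\mu_j-\mu_{j-1}=\begin{cases}(1-q^{-3})\,q^j&k\text{ even},\\(1-q^{-2})\,q^{\,j-\lceil j/\ell\rceil}&k=2\ell-1.\end{cases}$$
Summing gives the two closed forms in §1.

**The abscissa.** The $q^{nj}$ elements $\nu$ killed by $\pi^j$ satisfy $[\mathfrak l:\mathfrak l_\nu]\le q^{3j}$. So $\alpha(G)\ge n/3$.

Let $\epsilon=2/(k+1)$, where $k$ is the least odd $k_i$, and let $\epsilon=0$ if all $k_i$ are even. Then $\phi(j,v)-v\le(r-\epsilon)j$ for all $v\geq0$, and the terms of $\mu_j$ with $v\ge j$ form a geometric series. Hence $\mu_j=O(j\,q^{(r-\epsilon)j})$, and (3) gives
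$$\alpha(G)\le\max\bigl(n/3,\ 1+(r-\epsilon)/2\bigr).$$
The maximum is $n/3$ exactly when $\sum_i(2k_i-1)\ge6-3\epsilon$. If some $k_i=1$, this fails only for $(1)$ and $(1,1)$. If all $k_i\ge2$, it fails only for $(2)$. ∎

*Remark.* For the two families treated in [PP], formula (3) gives the same denominators. The numerators printed in [PP, Theorems 1.2 and 1.3] differ from ours and appear to contain misprints. As a check, for $V=(\mathcal O^2)^r$ the coefficients of $t^2$ and $t^3$ in $W$ must count the $2\times r$ matrices over $\mathbb F_q$ of rank one and two. Formula (3) gives the correct values $(q+1)(q^r-1)$ and $(q^r-1)(q^r-q)$.

## 8. Proof of Theorem D

Let $H$ have semisimple Lie algebra $L$ of dimension $d>3$, so that $d\ge6$. We first show that
$$\alpha(H)+2\le d/2. \tag{11}$$
The abscissa is a commensurability invariant [LL, Corollary 4.5]. So $\alpha(H)$ is the largest of the abscissae $\alpha_i$ belonging to the simple ideals $L_i$ of $L$. By [AKOV, Theorem 1.1],
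$$\alpha_i+2\le2\dim L_i/c_i,$$
where $c_i$ is the least codimension in $L_i$ of the centraliser of a non-zero element.

Over $\overline{\mathbb Q}_p$, such an element has a non-zero component in every simple factor of $L_i$, because the factors are Galois conjugate. A non-zero adjoint orbit has dimension $2$ in type $A_1$ and at least $4$ in every other simple type. Thus $c_i=2$ if $\dim L_i=3$, and $c_i\ge4$ otherwise. This proves (11).

Take $g=e^z\in H$ with $z$ small and regular semisimple. Then
$$\rho:=\operatorname{rk}(\operatorname{Ad}g-1)=d-\operatorname{rank}(L\otimes\overline{\mathbb Q}_p)\ge2d/3.$$
Put $T_n=\langle g\rangle U_n$. Suppose that $\zeta_{U_n}=C_n\zeta_{T_n}$, with $C_n$ constant, for infinitely many $n$. Comparing constant terms and using Lemma 1 and (4), we get
$$C_n=\delta_n(g)/[T_n:U_n]=p^{(\rho-1)n+O(1)}.$$

Each $\chi\in\operatorname{Irr}(T_n)$ lies over at most $[T_n:U_n]$ characters of $U_n$, each of degree at least $\chi(1)/[T_n:U_n]$. So for real $s>\alpha(H)$,
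$$C_n\le[T_n:U_n]^{1+s}=p^{(1+s)n+O(1)}.$$
Hence $2d/3\le\rho\le\alpha(H)+2$, contradicting (11).

So for all large $n$ the series $\zeta_{T_n}$ and $\zeta_{U_n}$ are not proportional, and at least one of $T_n$ and $U_n$ is not thetyspectral. ∎

For $H=\mathrm{SL}_3^m(\mathcal O)$ with $\mathfrak u_0=\pi^m\mathfrak{sl}_3(\mathcal O)$ potent, the $U_n$ are principal congruence subgroups and are thetyspectral [AKOV, §2.1]. Therefore
$$\bigl\langle\exp\bigl(\pi^m\operatorname{diag}(1,0,-1)\bigr)\bigr\rangle\,U_n$$
is not thetyspectral for all large $n$. This solves [PP, Problem 3.5].
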